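\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vb}{\vc{b}}
\newcommand{\ve}{\vc{e}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vs}{\vc{s}}
\newcommand{\vz}{\vc{z}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dV}{\,{\rm d}V}
\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}
\newcommand{\jump}[1]{[\![ #1 ]\!]}
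\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Step}[1]{\medskip\noindent$\bullet$ {\bf Step #1}\par\nopagebreak\smallskip}

\title{On weak--strong uniqueness for two compressible viscous fluids
separated by an interface with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the weak--strong uniqueness principle for the free boundary problem describing two immiscible compressible Newtonian fluids with surface tension. The fluids may have different viscosities and different, possibly non--monotone, pressure laws. Dissipative varifold solutions exist globally in time, and they all agree with the classical solution having the same data until that solution breaks down.
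\end{abstract}

\section{Introduction}

Two immiscible barotropic fluids fill a bounded container $\Omega \subset R^N$, $N = 2,3$, with Lipschitz boundary. At time $t$, they occupy open sets $\Omega_+(t)$ and $\Omega_-(t)$ separated by an interface $\Gamma(t)$. In $\Omega_\pm(t)$, the density $\vr$ and the velocity $\vu$ obey
\begin{equation} \label{M1}
\partial_t \vr + \Div (\vr \vu) = 0,
\end{equation}
\begin{equation} \label{M2}
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p_\pm(\vr) = \Div \mathbb{S}_\pm (\Grad \vu),
\end{equation}
with the Newtonian stress
\begin{equation} \label{M3}
\mathbb{S}_\pm(\Grad \vu) = \mu_\pm \left( \Grad \vu + \Grad^t \vu - \frac{2}{N} \Div \vu \, \mathbb{I} \right) + \lambda_\pm \Div \vu \, \mathbb{I}, \quad \mu_\pm > 0,\ \lambda_\pm \geq 0.
\end{equation}
Let $\vn$ be the unit normal to $\Gamma$ pointing into $\Omega_+$, and let $\jump{F} = F_+ - F_-$. The interface moves with the normal velocity $\vu \cdot \vn$ and carries a surface tension $\sigma > 0$, while the fluid adheres to the wall:
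\begin{equation} \label{M4}
\jump{\vu} = 0, \quad \jump{\mathbb{S} - p \mathbb{I}} \vn = \sigma ({\rm div}_\Gamma \vn) \vn \ \ \mbox{on}\ \Gamma(t), \qquad \vu|_{\partial \Omega} = 0.
\end{equation}
The two pressure laws are
\begin{equation} \label{M5}
p_\pm(\vr) = a_\pm \vr^{\gamma_\pm} + q_\pm(\vr), \quad q_\pm \in C^\infty_c(0,\infty),\ a_\pm > 0,\ \gamma_\pm > 1.
\end{equation}

Local in time strong solutions for two compressible fluids were constructed, in various geometries and with or without surface tension, by Tani \cite{Ta}, Denisova \cite{De}, and Jang, Tice and Wang \cite{JTW}, among others. As the interface may change its topology, a global theory calls for generalized solutions. Varifold solutions were introduced for incompressible fluids by Plotnikov \cite{Pl} and Abels \cite{Ab}. A compressible version, based on a variational inequality, was proposed by Feireisl and Novotn\'y \cite{FN}.

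Such a concept is useful only if it reproduces the classical solution whenever there is one. For two \emph{incompressible} fluids this is the theorem of Fischer and Hensel \cite{FH}, see also Hensel and Marveggio \cite{HM}. For a \emph{single} compressible fluid it was proved by Feireisl, Jin and Novotn\'y \cite{FJN}, and extended to non--monotone pressure by Feireisl \cite{Fe} and Chaudhuri \cite{Ch}. There are analogous results for mixtures described by a volume fraction, see Jin and Novotn\'y \cite{JN} and Chaudhuri, Pokorn\'y and Zatorska \cite{CPZ}. The uniqueness theorems allowing for density jumps, due to Hoff \cite{Ho} and Pescatore and Violini \cite{PV}, concern a single fluid without surface tension and require both solutions to have additional regularity. To the best of our knowledge, the question has remained open for (\ref{M1}--\ref{M5}), even with equal viscosities and $q_\pm \equiv 0$. We answer it here in a class of solutions that exist globally in time, with no relation imposed between the material constants of the two fluids.

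We start from the idea of \cite{Fe}. The non--convex part of the energy is kept out of the relative energy and is replaced, by means of the renormalized equation of continuity, with the work of the corresponding pressure. The resulting pressure mismatch multiplies the divergence of the velocity error and is absorbed by viscosity. We treat in this way both $q_\pm$ and the dependence of the energy on the phase. Convexity is used only inside each phase of the \emph{weak} solution, the phase indicator is handled by its transport equation, and the whole stress mismatch is left to the viscous term.

This alone is not enough. If the interface is displaced by $\ell$, the relative energy is of order $\ell^2$, whereas the squared $L^2$ norm of the mismatch is of order $\ell$. The remedy, introduced in \cite{FH} for a jump of the viscosity, is to move the kink of the reference velocity to the interface of the weak solution. In \cite{FH} this is done by means of mollified height functions. The new ingredient here is a construction by a single Helmholtz decomposition, see Section \ref{T}. It deals simultaneously with the jumps of the pressure, of the viscosities, and of $\Div \vu$, and it is compatible with an unbounded density and with vacuum.

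\section{Dissipative varifold solutions, main results}

If $\chi$ takes values in $\{0,1\}$ and $F_\pm$ is any pair of objects, we write
\[
\chi_+ = \chi, \quad \chi_- = 1 - \chi, \quad F_\chi = \chi_+ F_+ + \chi_- F_-.
\]
We also set
\[
\pi_\pm(\vr) = a_\pm \vr^{\gamma_\pm}, \quad H_\pm(\vr) = \frac{\pi_\pm(\vr)}{\gamma_\pm - 1}, \quad
E = \intO{ \left( \frac12 \vr |\vu|^2 + H_\chi(\vr) \right) } + \sigma |V|,
\]
where $|V|$ is the total mass of a measure $V$ in the variables $(x,\vs) \in \Ov{\Omega} \times S^{N-1}$. At $t = 0$, all quantities are evaluated on the data $[\vr_0, \vu_0, \chi_0]$, with $|V|$ replaced by the perimeter $|\Grad \chi_0|(\Omega)$, and we assume $E(0) < \infty$. Test functions are smooth on $[0,T] \times \Ov{\Omega}$.

Consider
\[
\vr \geq 0, \quad H_\chi(\vr) + \vr |\vu|^2 \in L^\infty(0,T; L^1(\Omega)), \quad \vu \in L^2(0,T; W^{1,2}_0(\Omega; R^N)),
\]
\[
\chi \in C([0,T]; L^1(\Omega; \{0,1\})), \quad \chi(0) = \chi_0, \quad V \in L^\infty_{{\rm weak}-*}(0,T; \mathcal{M}^+(\Ov{\Omega} \times S^{N-1})).
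\]
We call $[\vr, \vu, \chi, V]$ a \emph{dissipative varifold solution} of (\ref{M1}--\ref{M5}) if there exist
\[
\Ov{q} \in L^\infty(0,T; L^2(\Omega)), \quad \RR \in L^\infty_{{\rm weak}-*}(0,T; \mathcal{M}(\Ov{\Omega}; R^{N \times N})), \quad \DD \in L^\infty(0,T),
\]
with $\DD \geq 0$ and the convention $\DD(0) = 0$, and a constant $\Lambda$, such that the following conditions are met for a.a. $\tau \in (0,T)$:
\begin{itemize}
\item the varifold is compatible with the phases: at time $\tau$,
\begin{equation} \label{D1}
\int \bfphi \cdot \vs \dV = - \intO{ \chi \Div \bfphi } \quad \mbox{for all}\ \bfphi \in C^1_c(\Omega; R^N);
\end{equation}
\item the phases are transported and their masses are conserved: for any test function $\varphi$,
\begin{equation} \label{D2}
\left[ \intO{ \chi_\pm \varphi } \right]_{t=0}^{t=\tau} = \int_0^\tau \intO{ \chi_\pm \Big( \partial_t \varphi + \Div (\varphi \vu) \Big) } \dt,
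\end{equation}
\begin{equation} \label{D3}
\left[ \intO{ \chi_\pm \vr \varphi } \right]_{t=0}^{t=\tau} = \int_0^\tau \intO{ \chi_\pm \vr \Big( \partial_t \varphi + \vu \cdot \Grad \varphi \Big) } \dt;
\end{equation}
\item the momentum is balanced: for any test function $\bfphi$ vanishing on $\partial \Omega$,
\begin{equation} \label{D4}
\begin{split}
\left[ \intO{ \vr \vu \cdot \bfphi } \right]_{t=0}^{t=\tau}
&= \int_0^\tau \intO{ \Big[ \vr \vu \cdot \partial_t \bfphi + \vr \vu \otimes \vu : \Grad \bfphi + \big( \pi_\chi(\vr) + \Ov{q} \big) \Div \bfphi \Big] } \dt \\
&- \int_0^\tau \intO{ \mathbb{S}_\chi(\Grad \vu) : \Grad \bfphi } \dt + \int_0^\tau \int_{\Ov{\Omega}} \Grad \bfphi : {\rm d} \RR \dt \\
&- \sigma \int_0^\tau \int (\mathbb{I} - \vs \otimes \vs) : \Grad \bfphi \dV \dt;
\end{split}
\end{equation}
\item the convex part of the energy satisfies
\begin{equation} \label{D5}
\big[ E + \DD \big]_{t=0}^{t=\tau} + \int_0^\tau \intO{ \mathbb{S}_\chi(\Grad \vu) : \Grad \vu } \dt
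\leq \int_0^\tau \intO{ \Ov{q} \, \Div \vu } \dt + \Lambda \int_0^\tau \DD \dt;
\end{equation}
\item the defects are dominated by $\DD$: at time $\tau$,
\begin{equation} \label{D6}
|\RR|(\Ov{\Omega}) + \| \Ov{q} - q_\chi(\vr) \|^2_{L^2(\Omega)} \leq \Lambda \DD.
\end{equation}
\end{itemize}

The use of defects follows \cite{AFN,Ch}. The class contains the usual finite energy varifold solutions, for which $\DD = 0$, $\RR = 0$, $\Ov{q} = q_\chi(\vr)$. Indeed the physical energy is $E + \intO{ Q_\chi(\vr) }$ with $Q_\pm(\vr) = \vr \int_0^\vr q_\pm(z) z^{-2} \,{\rm d}z$. If $\chi_\pm \vr$ are renormalized solutions of \eqref{D3}, then
\[
\left[ \intO{ Q_\chi(\vr) } \right]_{t=0}^{t=\tau} = - \int_0^\tau \intO{ q_\chi(\vr) \Div \vu } \dt,
\]
so the physical energy inequality turns into \eqref{D5}, exactly as in \cite{Fe}.

By a \emph{classical solution} on $[0,T]$ we mean a smooth family of compact hypersurfaces $\Gamma(t) = \partial \Omega_+(t)$, with $\Ov{\Omega_+(t)} \subset \Omega$ and $\Omega_-(t) = \Omega \setminus \Ov{\Omega_+(t)}$, together with densities $r_\pm > 0$ and velocities $\vU_\pm$ that are smooth on the closures of the respective space--time phases and solve (\ref{M1}--\ref{M5}). We put $\tchi = 1_{\Omega_+(t)}$, $r = r_{\tchi}$, $\vU = \vU_{\tchi}$.

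\begin{Theorem} \label{TD1}
Let $N = 2,3$, and let $\mathbb{S}_\pm$, $p_\pm$ be as in \eqref{M3}, \eqref{M5}. Let $[r, \vU, \tchi]$ be a classical solution of (\ref{M1}--\ref{M5}) on $[0,T]$, and let $[\vr, \vu, \chi, V]$ be a dissipative varifold solution with the data
\[
\vr_0 = r(0,\cdot), \quad \vu_0 = \vU(0,\cdot), \quad \chi_0 = \tchi(0,\cdot).
\]

Then
\[
\vr = r, \quad \vu = \vU, \quad \chi = \tchi \quad \mbox{a.e. in}\ (0,T) \times \Omega.
\]
Moreover, for a.a. $t$ we have $\DD = 0$, and $V$ is the surface measure of $\Gamma(t)$ with $\vs = \vn$.
\end{Theorem}

\begin{Theorem} \label{TD2}
Let $\chi_0 = 1_{\Omega_0}$, where $\Omega_0$ is a smooth open set with $\Ov{\Omega_0} \subset \Omega$. Let $\vr_0 > 0$, $\vr_0, \vr_0^{-1} \in L^\infty(\Omega)$, and $\vu_0 \in L^2(\Omega; R^N)$.

Then (\ref{M1}--\ref{M5}) has a dissipative varifold solution on $(0,T)$ for any $T > 0$.
\end{Theorem}

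Theorem \ref{TD1} follows from a stability estimate stated in Section \ref{R} and proved in Sections \ref{T} and \ref{W}. Theorem \ref{TD2} is proved in Section \ref{X}.

\section{Relative energy} \label{R}

Fix a classical solution. We write $A \lesssim B$ if $A \leq CB$, where $C$ depends only on $\Omega$, $T$, $\Lambda$, the constitutive relations, and the classical solution. The symbol $O(\cdot)$ has the analogous pointwise meaning. We use the convention $(\Grad \vw)_{ij} = \partial_j w_i$, and abbreviate the norms of $L^p$ and $W^{1,2}$ by $\| \cdot \|_p$ and $\| \cdot \|_{1,2}$.

Let $d$ be the signed distance to $\Gamma(t)$, positive in $\Omega_+(t)$. Choose $d_0 > 0$ so that $d$ is smooth on $\{ |d| \leq 2 d_0 \}$ and this set lies in $\Omega$. Following \cite{FH}, see also \cite{AFM}, we introduce
\[
\vt = \theta(d), \quad \xi = \zeta(d) \Grad d.
\]
Here $\theta$ is smooth, odd, non--decreasing, $\theta(z) = z$ near $0$, and $\theta$ is constant for $z \geq d_0$. The function $\zeta$ is smooth, even, $\zeta(z) = 1 - z^2$ near $0$, $0 \leq \zeta(z) < 1$ for $z \neq 0$, and $\zeta(z) = 0$ for $|z| \geq d_0$. A smooth function vanishing on $\Gamma$ is $\vt$ times a smooth function.

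We extend $r_\pm$, $\vU_\pm$ smoothly to $[0,T] \times \Ov{\Omega}$ so that $r_\pm > 0$, and $\vU_+ = \vU_-$ near $\partial \Omega$. Then
\begin{equation} \label{R1}
\jump{\vU} = \vt \vb,
\end{equation}
where $\vb$ is smooth and vanishes near $\partial \Omega$. Set
\[
D_\pm = \partial_t + \vU_\pm \cdot \Grad, \quad \vc{A}_\pm = D_\pm \vU_\pm, \quad \mathbb{T}_\pm = \mathbb{S}_\pm(\Grad \vU_\pm) - p_\pm(r_\pm) \mathbb{I}.
\]
On $\Gamma$ we have $D_- d = 0$, so $D_- \Grad d + (\Grad \vU_-)^t \Grad d = \Grad D_- d$ is parallel to $\vn$ there. Since $|\xi|^2 = \zeta(d)^2$ and $\zeta'(0) = 0$, it follows that
\begin{equation} \label{R2}
\begin{gathered}
D_- \vt = O(\vt), \quad \Grad \vt - \xi = O(\vt), \quad \Grad |\xi|^2 = O(\vt), \quad \xi \cdot D_- \xi = O(\vt^2), \\
D_- \xi + (\Grad \vU_-)^t \xi = \alpha \xi + O(\vt), \quad \mbox{with}\ \alpha = O(1).
\end{gathered}
\end{equation}
As $\Div \xi = {\rm div}_\Gamma \vn$ on $\Gamma$, relations \eqref{M2} and \eqref{M4} give
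\begin{equation} \label{R3}
\intO{ \Big[ (r \vc{A})_{\tchi} \cdot \vv + \mathbb{T}_{\tchi} : \Grad \vv - \sigma \tchi \, \Div (\vv \, \Div \xi) \Big] } = 0 \quad \mbox{for all}\ \vv \in W^{1,2}_0(\Omega; R^N).
\end{equation}

Now let $[\vr, \vu, \chi, V]$ be a dissipative varifold solution with arbitrary data, and put $f = \chi - \tchi$. We measure the error in the interface by the functionals of \cite{FH},
\[
\X = \int (1 - \xi \cdot \vs) \dV = |V| + \intO{ \chi \Div \xi }, \qquad \F = \intO{ |f \vt| } = - \intO{ f \vt }.
\]
For a velocity field $\vw$, the \emph{relative energy} is
\[
\E[\vw] = \intO{ \left( \frac12 \vr |\vu - \vw|^2 + H_\chi(\vr \,|\, r_\chi) \right) } + \sigma \X + \F + \DD, \qquad \E = \E[\vU],
\]
where $H_\pm(y \,|\, z) = H_\pm(y) - H'_\pm(z)(y - z) - H_\pm(z)$. Notice that $\vr$ is compared with $r_\chi$ and not with $r$.

With $\Ov{r} = 2 \max \{ \| r_+ \|_\infty, \| r_- \|_\infty \}$, we have
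\begin{equation} \label{R4}
|\vs - \xi|^2 + |\xi \cdot (\vs - \xi)| + \vt^2 \lesssim 1 - \xi \cdot \vs \quad \mbox{for}\ |\vs| = 1,
\end{equation}
\begin{equation} \label{R5}
(\vr - r_\chi)^2 1_{\{ \vr \leq \Ov{r} \}} + \vr 1_{\{ \vr > \Ov{r} \}} \lesssim H_\chi(\vr \,|\, r_\chi),
\end{equation}
\begin{equation} \label{R6}
|q_\pm(y) - q_\pm(z)|^2 \lesssim H_\pm(y \,|\, z) \quad \mbox{for all}\ y,z \geq 0.
\end{equation}
The first inequality follows from $\vt^2 \lesssim 1 - |\xi| \leq 1 - \xi \cdot \vs$, and the second from the strict convexity and superlinear growth of $H_\pm$. For the third, let $\ell$ be the measure of the part of ${\rm supp}\, q_\pm$ between $y$ and $z$. Then the left--hand side is $O(\ell^2)$, while $H_\pm(y \,|\, z) = \int_z^y H''_\pm(x) (y - x) \dx \gtrsim \ell^2$. Finally, since $N \geq 2$, integration by parts and the Poincar\'e inequality yield
\begin{equation} \label{R7}
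\| \vv \|^2_{1,2} \lesssim \intO{ \Big| \Grad \vv + \Grad^t \vv - \frac2N \Div \vv \, \mathbb{I} \Big|^2 } \lesssim \intO{ \mathbb{S}_\chi(\Grad \vv) : \Grad \vv } \quad \mbox{for}\ \vv \in W^{1,2}_0.
\end{equation}

\begin{Theorem} \label{TR1}
There are constants $C, \beta > 0$ such that any dissipative varifold solution with $\E(0) \leq 1$ satisfies
\[
\E(\tau) \leq C \E(0)^\beta \quad \mbox{for a.a.}\ \tau \in (0,T).
\]
\end{Theorem}

Under the hypotheses of Theorem \ref{TD1} we have $\E(0) = 0$, so Theorem \ref{TR1} gives $\E = 0$. Hence $\chi = \tchi$, $\vr = r > 0$, $\vu = \vU$, $\DD = 0$. By \eqref{R4}, $V$ is concentrated on $\{ x \in \Gamma,\ \vs = \vn \}$, and it is then determined by \eqref{D1}. It therefore suffices to prove Theorem \ref{TR1}.

Assume $\E(0) \leq 1$ from now on. Then $E(0) \lesssim 1$, and (\ref{D5}--\ref{D6}), \eqref{R7}, \eqref{D1} and Gronwall's lemma imply
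\begin{equation} \label{R8}
\E + |V| + |\Grad \chi|(\Omega) \lesssim 1 \quad \mbox{for a.a.}\ t.
\end{equation}

By mollification in time, (\ref{D2}--\ref{D4}) extend to finite sums of test functions multiplied by functions in $W^{1,2}(0,T)$. Let $\vw$ be of this form, $\vw|_{\partial \Omega} = 0$, and set
\[
\vv = \vu - \vw.
\]
We split $\E[\vw] = E + \DD + I_1 + I_2 + I_3 + \F$, where
\[
I_1 = \intO{ \vr \Big( \frac12 |\vw|^2 - \vu \cdot \vw \Big) }, \quad
I_2 = \sum_\pm \intO{ \chi_\pm \Big( \pi_\pm(r_\pm) - \vr H'_\pm(r_\pm) \Big) },
\]
and $I_3 = \sigma \intO{ \chi \Div \xi }$. In view of $\pi'_\pm(z) = z H''_\pm(z)$, the identities (\ref{D2}--\ref{D4}) give, in integrated form,
\begin{align*}
\frac{{\rm d} I_1}{{\rm d}t} &= \intO{ \Big[ - \vr \vv \cdot (\partial_t \vw + \vu \cdot \Grad \vw) - \big( \pi_\chi(\vr) + \Ov{q} \big) \Div \vw + \mathbb{S}_\chi(\Grad \vu) : \Grad \vw \Big] } \\
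&\quad + \sigma \int (\mathbb{I} - \vs \otimes \vs) : \Grad \vw \dV - \int_{\Ov{\Omega}} \Grad \vw : {\rm d}\RR, \\
\frac{{\rm d} I_2}{{\rm d}t} &= \sum_\pm \intO{ \chi_\pm \Big[ \pi_\pm(r_\pm) \Div \vu - (\vr - r_\pm) (\partial_t + \vu \cdot \Grad) H'_\pm(r_\pm) \Big] }, \\
\frac{{\rm d} I_3}{{\rm d}t} &= \sigma \intO{ \chi \Big[ \partial_t \Div \xi + \Div (\vu \, \Div \xi) \Big] }, \\
\frac{{\rm d} \F}{{\rm d}t} &= - \intO{ \Big[ f \partial_t \vt + \chi \Div (\vt \vu) \Big] }.
\end{align*}
We add these relations to \eqref{D5}, and use
\[
\mathbb{S}_\chi(\Grad \vu) = \mathbb{S}_\chi(\Grad \vv) + \mathbb{S}_\chi \big( \Grad \vw - (\Grad \vU)_\chi \big) + \mathbb{T}_\chi + p_\chi(r_\chi) \mathbb{I}
\]
together with $\intO{ \tchi \Div (\vt (\vU_- + \vv)) } = 0$. The outcome is the \emph{relative energy inequality}
\begin{equation} \label{R9}
\big[ \E[\vw] \big]_{t=0}^{t=\tau} + \int_0^\tau \intO{ \mathbb{S}_\chi(\Grad \vv) : \Grad \vv } \dt \leq \sum_{j=1}^6 \int_0^\tau R_j \dt
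\end{equation}
for a.a. $\tau$, where $\vc{a} = \partial_t \vw + \vw \cdot \Grad \vw - \vc{A}_\chi$ and
\begin{align*}
R_1 &= - \intO{ \vr \vv \cdot (\vc{a} + \vv \cdot \Grad \vw) } - \int_{\Ov{\Omega}} \Grad \vw : {\rm d}\RR + \Lambda \DD, \\
R_2 &= \intO{ \Big[ \big( \Ov{q} - q_\chi(r_\chi) \big) \Div \vv - \mathbb{S}_\chi \big( \Grad \vw - (\Grad \vU)_\chi \big) : \Grad \vv \Big] }, \\
R_3 &= - \intO{ \Big[ \vr \vc{A}_\chi \cdot \vv + \mathbb{T}_\chi : \Grad \vv - \sigma \chi \Div (\vv \, \Div \xi) \Big] }, \\
R_4 &= - \sum_\pm \intO{ \chi_\pm \Big[ \big( \pi_\pm(\vr) - \pi_\pm(r_\pm) \big) \Div \vw + (\vr - r_\pm) (\partial_t + \vu \cdot \Grad) H'_\pm(r_\pm) \Big] }, \\
R_5 &= \sigma \int (\mathbb{I} - \vs \otimes \vs) : \Grad \vw \dV + \sigma \intO{ \chi \Div (\partial_t \xi + \vw \, \Div \xi) }, \\
R_6 &= - \intO{ \Big[ f \big( D_- \vt + \vt \Div \vU_- + \Div (\vt \vv) \big) + \chi \Div \big( \vt (\vw - \vU_-) \big) \Big] }.
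\end{align*}

\section{Test velocity} \label{T}

The term $R_2$ shows what is required of $\vw$: its gradient must be close to $(\Grad \vU)_\chi$, a field that jumps across the interface of the \emph{weak} solution. All estimates in this section refer to a.a. fixed $t$. We begin with two elementary inequalities, the first of which comes from \cite{FH}.

\begin{Lemma} \label{L1}
For $\varphi \in W^{1,2}(\Omega)$ and for a scalar, vector or matrix valued $\Phi \in C^1(\Ov{\Omega})$,
\begin{equation} \label{T1}
\intO{ |f| |\varphi| } \lesssim \F^{1/2} \| \varphi \|_{1,2}, \qquad \| f \vt \|_2^2 \lesssim \F,
\end{equation}
\begin{equation} \label{T2}
\int |\Phi|^2 \dV \lesssim \| \Phi \|^2_\infty \X + \intO{ (1 - \chi) \big( |\Phi|^2 + |\Phi| |\Grad \Phi| \big) }.
\end{equation}
\end{Lemma}

\begin{proof}
On each normal segment $\{ y + z \vn(y) : |z| < d_0 \}$, $y \in \Gamma$, we have
\[
\Big( \int |f| \,{\rm d}z \Big)^2 \leq 4 \int |f| |z| \,{\rm d}z, \qquad \sup_z |\varphi|^2 \lesssim \int \big( |\varphi|^2 + |\partial_z \varphi|^2 \big) \,{\rm d}z,
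\]
because $|f| \in \{0,1\}$. We apply the Cauchy--Schwarz inequality in $y$. In the remaining part of $\Omega$, $f^2 \lesssim |f \vt|$. This proves \eqref{T1}, the second bound being obvious. To get \eqref{T2}, write $1 = (1 - \xi \cdot \vs) + \xi \cdot \vs$ and observe that, by \eqref{D1},
\[
\int |\Phi|^2 \xi \cdot \vs \dV = \intO{ (1 - \chi) \Div (|\Phi|^2 \xi) }. \qedhere
\]
\end{proof}

We place $\Ov{\Omega}$ inside a period cell of a flat torus $\Tor$, and extend $\chi$, $\tchi$ by zero and $\vt$ by a constant. Define $Z$ and $\ve$ through the Helmholtz decomposition
\begin{equation} \label{T3}
\chi \Grad \vt = \Grad Z + \ve, \quad \Div \ve = 0 \ \ \mbox{on}\ \Tor, \qquad \int_\Tor Z \dx = \intO{ \tchi \vt }.
\end{equation}
Since $\tchi \Grad \vt = \Grad (\tchi \vt)$, the field $\ve$ is also the solenoidal part of $f \Grad \vt$. If $\chi = \tchi$, then $Z = \tchi \vt$, and $\vU = \vU_- + Z \vb$ by \eqref{R1}.

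Let $S_j$, $j \geq 0$, be the Fourier multiplier with symbol $m(2^{-j} k)$. Here $m$ is smooth, real, radial, equal to $1$ near the origin, and its support is so small that $S_0$ is the integral mean. Put $\Pi_j = S_j - S_{j-1}$ for $j \geq 1$. We use the standard Bernstein estimates, see \cite[Chapter 2]{BCD}. The operators $S_j$ are uniformly bounded on $L^p$, $1 \leq p \leq \infty$, and $\| S_j \|_{L^6 \to L^\infty} \lesssim 2^{jN/6}$. The composition of $\Pi_j$ with a smooth homogeneous multiplier of degree $\kappa$ has norm $O(2^{j \kappa})$ on each of these $L^p$ spaces.

\begin{Lemma} \label{L2}
The blocks $\ve_j = \Pi_j \ve$, $j \geq 1$, satisfy
\begin{equation} \label{T4}
\| \ve_j \|_\infty \lesssim 1, \qquad 2^j \| \ve_j \|_2^2 + \int |\ve_j|^2 \dV \lesssim \X.
\end{equation}
Moreover, $|S_0 \ve|^2 \lesssim \F$ and $\| \ve \|_2^2 \lesssim \E$.
\end{Lemma}

\begin{proof}
The first bound holds as $\chi \Grad \vt$ is bounded. The field $\vc{g} = \Pi_j \ve_j$ is solenoidal with zero mean. Thus $\vc{g} = \Div \Phi$, where $\Phi = \Delta^{-1} (\Grad \vc{g} - \Grad^t \vc{g})$ is antisymmetric and
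\[
\| \Phi \|_\infty \lesssim 2^{-j}, \qquad 2^j \| \Phi \|_2 + \| \Grad \Phi \|_2 \lesssim \| \ve_j \|_2.
\]
By antisymmetry, $\Grad \vt \cdot \Div \Phi = \Div (\Phi^t \Grad \vt)$ and $\vs \cdot \Phi \vs = 0$. Therefore \eqref{T3} and \eqref{D1} yield
\[
\| \ve_j \|_2^2 = \int_\Tor \ve \cdot \vc{g} \dx = \intO{ \chi \Grad \vt \cdot \Div \Phi } = - \int (\Grad \vt - \vs) \cdot \Phi \vs \dV.
\]
We have $\int |\Grad \vt - \vs|^2 \dV \lesssim \X$ by \eqref{R2} and \eqref{R4}. Applying \eqref{T2} to $\Phi$, we obtain
\[
\| \ve_j \|_2^2 \lesssim \X^{1/2} \Big( 4^{-j} \X + 2^{-j} \| \ve_j \|_2^2 \Big)^{1/2},
\]
whence $\| \ve_j \|_2^2 \lesssim 2^{-j} \X$. Another application of \eqref{T2}, now to $\ve_j$, completes the proof of \eqref{T4}. The mean $S_0 \ve = S_0 (f \Grad \vt)$ is bounded by \eqref{T1}, and the last assertion follows by summation over $j$.
\end{proof}

Although $\| f \|_2^2$ is not controlled by $\E$, the tangential derivatives of $f$ are controlled in a negative norm.

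\begin{Lemma} \label{L3}
Let $\mathbb{M}$ be a fixed smooth matrix field on $[0,T] \times \Ov{\Omega}$ with $\mathbb{M}^t \vn = 0$ on $\Gamma$. Then
\[
\left| \intO{ f \Div (\mathbb{M} \Psi) } \right| \leq C(\mathbb{M}) \, \E^{1/2} \| \Psi \|_{1,2} \quad \mbox{for all}\ \Psi \in W^{1,2}(\Omega; R^N).
\]
\end{Lemma}

\begin{proof}
Put $\mathbb{B} = \mathbb{M} \Psi \otimes \xi - \xi \otimes \mathbb{M} \Psi$. This matrix is antisymmetric, has compact support in $\Omega$, and
\[
\mathbb{M} \Psi = \mathbb{B} \Grad \vt + \mathbb{M}' \Psi, \qquad \mathbb{M}' = (1 - \xi \cdot \Grad \vt) \mathbb{M} + \xi \otimes \mathbb{M}^t \Grad \vt.
\]
As $\mathbb{M}'$ vanishes on $\Gamma$, we have $|\Div (\mathbb{M}' \Psi)| \lesssim |\Psi| + |\vt| |\Grad \Psi|$, and \eqref{T1} applies. Next, $\Div (\mathbb{B} \Grad \vt) = \Grad \vt \cdot \Div \mathbb{B}^t$, where $\Div \mathbb{B}^t$ is solenoidal. Consequently,
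\[
\intO{ f \Div (\mathbb{B} \Grad \vt) } = \int_\Tor \ve \cdot \Div \mathbb{B}^t \dx,
\]
and we conclude by Lemma \ref{L2}.
\end{proof}

For an integer $J \geq 1$, we define the \emph{test velocity}
\begin{equation} \label{T5}
\vw = \vU_- + Z_J \vb, \qquad Z_J = S_J Z, \qquad \eta = 2^{-J}.
\end{equation}

\begin{Lemma} \label{L4}
The field \eqref{T5} is admissible in \eqref{R9}. Uniformly in $J$,
\begin{equation} \label{T6}
\| \vw \|_\infty \lesssim 1, \qquad \| \Grad \vw \|_\infty \lesssim J, \qquad \| \vw - \vU \|_2^2 \lesssim \F + \eta^2,
\end{equation}
\begin{equation} \label{T7}
\| \vw - \vU_\chi \|_2^2 + \| \Grad \vw - (\Grad \vU)_\chi \|_2^2 \lesssim \E + \eta,
\end{equation}
\begin{equation} \label{T8}
\int Z_J^2 \dV \lesssim \E + \eta, \qquad \int |\Grad Z_J - (S_J \chi) \xi|^2 \dV \lesssim J^2 \E + \eta^2,
\end{equation}
\begin{equation} \label{T9}
\| \vc{a} \|_2 \lesssim (\E + \eta)^{1/2} + \| \vv \|_{1,2}, \qquad \| \vc{a} \|_\infty \lesssim J + \eta^{-1/2} \| \vv \|_{1,2}.
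\end{equation}
The bounds \eqref{T6} hold for every $t \in [0,T]$.
\end{Lemma}

\begin{proof}
For $\varphi \in C^\infty(\Tor)$ with mean $\Ov{\varphi}$, let $\Psi = - \Grad \Delta^{-1} (\varphi - \Ov{\varphi})$. Then $\Div \Psi = \Ov{\varphi} - \varphi$, $\| \Psi \|_{1,2} \lesssim \| \varphi \|_2$, and \eqref{T3} means that
\begin{equation} \label{T10}
\int_\Tor Z \varphi \dx = \intO{ \chi \Grad \vt \cdot \Psi } + \Ov{\varphi} \intO{ \tchi \vt }.
\end{equation}

\emph{Spatial estimates.} The operator $\Delta^{-1} \Div$ has an integrable kernel, so $\| Z \|_\infty \lesssim 1$. Also $\| \Grad Z \|_2 \lesssim 1$, and $\| \Grad Z_J \|_\infty \lesssim J$ by the Bernstein estimates. Formula \eqref{T10} gives $\int_\Tor (Z - \tchi \vt) \varphi \dx = \intO{ f \Grad \vt \cdot \Psi }$. Hence, by \eqref{T1} and $\| Z - Z_J \|_2 \lesssim \eta$,
\[
\| Z_J - \tchi \vt \|_2^2 \lesssim \F + \eta^2,
\]
and \eqref{T6} follows. By \eqref{R8}, the functions $\chi \Grad \vt$ and $\chi \partial_t \vt$ are bounded in $BV \cap L^\infty(\Tor)$, so
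\begin{equation} \label{T11}
\| (1 - S_J) (\chi \Grad \vt) \|_2^2 + \| (1 - S_J) (\chi \partial_t \vt) \|_2^2 \lesssim \eta.
\end{equation}
As $\Grad Z_J = S_J (\chi \Grad \vt) - S_J \ve$, Lemma \ref{L2} and \eqref{T1} show that
\begin{equation} \label{T12}
\| Z_J - \chi \vt \|_2^2 + \| \Grad Z_J - \chi \Grad \vt \|_2^2 \lesssim \E + \eta.
\end{equation}
This proves \eqref{T7}, because $\vU_\chi = \vU_- + \chi \vt \vb$ and $(\Grad \vU)_\chi = \Grad \vU_- + \chi \Grad (\vt \vb)$. In addition, since $\chi (1 - \chi) = 0$,
\begin{equation} \label{T13}
\intO{ (1 - \chi) \big( Z_J^2 + |\Grad Z_J|^2 \big) } \lesssim \E + \eta.
\end{equation}
Together with \eqref{T2}, this gives the first part of \eqref{T8}. The second part follows from Lemma \ref{L2}, \eqref{R4}, \eqref{R8}, and
\[
\Grad Z_J = (S_J \chi) \Grad \vt + O(\eta) - S_J \ve = (S_J \chi) \xi + O(|\vt| + \eta) - S_0 \ve - \sum_{j=1}^J \ve_j.
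\]

\emph{Time derivative.} Differentiating \eqref{T10} with the help of \eqref{D2}, we get
\begin{equation} \label{T14}
\int_\Tor \partial_t Z \, \varphi \dx = \intO{ \chi \Big[ \Grad \partial_t \vt \cdot \Psi + \Div \big( (\Grad \vt \cdot \Psi) \vu \big) \Big] } + \Ov{\varphi} \intO{ \tchi \partial_t \vt }.
\end{equation}
In other words, up to a bounded function of time,
\[
\partial_t Z = \Delta^{-1} \Div \Big[ \chi \big( \Grad \partial_t \vt + \Div \vu \, \Grad \vt + (\Grad^2 \vt) \vu \big) \Big] - \Delta^{-1} \Div \Div \big( \chi \Grad \vt \otimes \vu \big).
\]
Thus $\partial_t Z \in L^2(0,T; L^6(\Tor))$. So $Z_J$ is a trigonometric polynomial with coefficients in $W^{1,2}(0,T)$, and $\vw$ is admissible. Now insert $\vu = \vw + \vv$. The terms containing $\vv$ are $O(\| \vv \|_{1,2})$ in $L^6$. By \eqref{T6}, the other terms are $O(J)$ in $L^\infty$ after application of $S_J$. Hence
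\[
\| \partial_t Z_J \|_\infty \lesssim J + \eta^{-1/2} \| \vv \|_{1,2},
\]
which yields the second part of \eqref{T9}.

Next, we subtract $\intO{ \chi \partial_t \vt \, \varphi }$ from \eqref{T14}, and use $\varphi = \Ov{\varphi} - \Div \Psi$ and $\vu = \vU_- + Z_J \vb + \vv$:
\[
\begin{split}
\int_\Tor (\partial_t Z - \chi \partial_t \vt) \varphi \dx &= \intO{ \chi \Div (\mathbb{M} \Psi) } + \intO{ \chi \Div \big( (\Grad \vt \cdot \Psi) Z_J \vb \big) } \\
&+ \intO{ \chi \Div \big( (\Grad \vt \cdot \Psi) \vv \big) } - \Ov{\varphi} \intO{ f \partial_t \vt },
\end{split}
\]
where $\mathbb{M} = \partial_t \vt \, \mathbb{I} + \vU_- \otimes \Grad \vt$. On $\Gamma$ we have $\mathbb{M}^t \vn = (D_- \vt) \vn = 0$. In the first integral we may therefore replace $\chi$ by $f$ and apply Lemma \ref{L3}. In the second one we replace $\chi$ by $\chi - 1$, as $\vb$ vanishes near $\partial \Omega$, and apply \eqref{T13}. The third one is $O(\| \vv \|_{1,2} \| \Psi \|_{1,2})$, and the last term is bounded by \eqref{T1}. Taking \eqref{T11} into account, we arrive at
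\[
\| \partial_t Z_J - \chi \partial_t \vt \|_2 \lesssim (\E + \eta)^{1/2} + \| \vv \|_{1,2}.
\]
The first part of \eqref{T9} now follows from \eqref{T7}, \eqref{T12}, and the identity
\[
\vc{a} = (\partial_t Z_J - \chi \partial_t \vt) \vb + (Z_J - \chi \vt) \partial_t \vb + \big( \Grad \vw - (\Grad \vU)_\chi \big) \vw + (\Grad \vU)_\chi (\vw - \vU_\chi). \qedhere
\]
\end{proof}

\section{Weak--strong uniqueness} \label{W}

We prove Theorem \ref{TR1} by inserting \eqref{T5} in \eqref{R9}. Set
\[
\B = J \E + \frac{\E^2}{\eta} + \eta.
\]
In Steps 1--4 we show that
\begin{equation} \label{W1}
|R_j| \lesssim \B + \B^{1/2} \| \vv \|_{1,2}, \quad j = 1, \dots, 6.
\end{equation}

\Step{1}

By \eqref{R5} and \eqref{T6}, $\intO{ \vr |\vw - \vU|^2 } \lesssim \F + \eta^2 + \intO{ H_\chi(\vr \,|\, r_\chi) }$. Hence
\begin{equation} \label{W2}
\E[\vw] \lesssim \E + \eta^2, \qquad \E \lesssim \E[\vw] + \eta^2,
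\end{equation}
also at $t = 0$. In particular,
\begin{equation} \label{W3}
\intO{ \vr |\vv|^2 } + \int_{\{ \vr > \Ov{r} \}} \vr |\vv| \dx \lesssim \E + \eta^2.
\end{equation}
Treating the sets $\{ \vr \leq \Ov{r} \}$ and $\{ \vr > \Ov{r} \}$ separately, and using \eqref{D6} and \eqref{T6}, we get
\[
|R_1| \lesssim (\E + \eta^2)^{1/2} \| \vc{a} \|_2 + (\E + \eta^2) \big( \| \vc{a} \|_\infty + J \big).
\]
Since $J \eta^2 \leq \eta$ and $(\E + \eta^2) \eta^{-1/2} \lesssim \B^{1/2}$, the bounds \eqref{T9} give \eqref{W1} for $R_1$. The same splitting shows that
\begin{equation} \label{W4}
\intO{ |\vr - r_\chi| \big( |\vv| + G \big) } \lesssim \B + \B^{1/2} \| \vv \|_{1,2} \quad \mbox{whenever}\ \| G \|_2^2 \lesssim \E + \eta,\ \| G \|_\infty \lesssim J.
\end{equation}

\Step{2}

We turn to the stress mismatch. By \eqref{D6} and \eqref{R6}, $\| \Ov{q} - q_\chi(r_\chi) \|_2^2 \lesssim \E$. Combined with \eqref{T7}, this yields
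\[
|R_2| \lesssim (\E + \eta)^{1/2} \| \vv \|_{1,2}.
\]
Adding \eqref{R3} to $R_3$, we find
\[
R_3 = - \intO{ (\vr - r_\chi) \vc{A}_\chi \cdot \vv } - \intO{ f \jump{ r \vc{A} - \Div \mathbb{T} } \cdot \vv } - \intO{ f \Div (\mathbb{M} \vv) },
\]
where $\mathbb{M} = \jump{\mathbb{T}} - \sigma (\Div \xi) \mathbb{I}$. This matrix is symmetric, and the stress condition in \eqref{M4} says precisely that $\mathbb{M} \vn = 0$ on $\Gamma$. The three integrals are therefore controlled by \eqref{W4}, \eqref{T1}, and Lemma \ref{L3}, respectively.

\Step{3}

The function $D_\pm r_\pm + r_\pm \Div \vU_\pm$ vanishes in $\Omega_\pm$ and is $O(\vt)$ elsewhere. So, on the set $\{ \chi_\pm = 1 \}$,
\[
(\partial_t + \vu \cdot \Grad) H'_\pm(r_\pm) = - \pi'_\pm(r_\pm) \Div \vU_\pm + O \big( |f \vt| + |\vu - \vU_\chi| \big).
\]
Moreover, $\pi_\pm(\vr) - \pi_\pm(r_\pm) = \pi'_\pm(r_\pm) (\vr - r_\pm) + (\gamma_\pm - 1) H_\pm(\vr \,|\, r_\pm)$. Consequently,
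\[
|R_4| \lesssim J \E + \intO{ |\vr - r_\chi| \big( |\vv| + G \big) }, \qquad G = |f \vt| + |\vw - \vU_\chi| + |\Grad \vw - (\Grad \vU)_\chi|.
\]
By \eqref{T1}, \eqref{T6} and \eqref{T7}, estimate \eqref{W4} applies.

\Step{4}

The field $\Div (\xi \otimes \vw - \vw \otimes \xi)$ is solenoidal, which means that
\[
\Div (\vw \, \Div \xi) = \Div \big( \vw \cdot \Grad \xi + \xi \, \Div \vw - (\Grad \vw) \xi \big).
\]
Write $\vz = \vs - \xi$ and $D_\vw = \partial_t + \vw \cdot \Grad$. By \eqref{D1},
\[
\begin{split}
\frac{R_5}{\sigma} &= \int \Big[ (1 - \xi \cdot \vs) \Div \vw - \vs \cdot (\Grad \vw) \vz - \vs \cdot D_\vw \xi \Big] \dV \\
&= \int \Big[ (1 - \xi \cdot \vs) \Div \vw - \vz \cdot (\Grad \vw) \vz - \xi \cdot D_\vw \xi - \vz \cdot \big( D_\vw \xi + (\Grad \vw)^t \xi \big) \Big] \dV.
\end{split}
\]
The first two terms contribute $O(J \X)$. For the others, \eqref{R2} and \eqref{T5} give
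\[
\xi \cdot D_\vw \xi = \xi \cdot D_- \xi + \frac12 Z_J \vb \cdot \Grad |\xi|^2 = O(\vt^2 + Z_J^2),
\]
\[
D_\vw \xi + (\Grad \vw)^t \xi = \big( \alpha + (\vb \cdot \xi) S_J \chi \big) \xi + O \big( |\vt| + |Z_J| + |\Grad Z_J - (S_J \chi) \xi| \big).
\]
The component parallel to $\xi$ is not small, but it multiplies $\vz \cdot \xi$, which is of second order by \eqref{R4}. Thus \eqref{T8} yields
\[
|R_5| \lesssim J \E + \eta + \X^{1/2} (J^2 \E + \eta^2)^{1/2} \lesssim \B.
\]
Finally, $\vw - \vU_- = Z_J \vb$, so \eqref{R2}, \eqref{T1}, \eqref{D1} and \eqref{T8} imply
\[
|R_6| \lesssim \F + \F^{1/2} \| \vv \|_{1,2} + \int |\vt| |Z_J| \dV \lesssim \B + \B^{1/2} \| \vv \|_{1,2}.
\]
This completes the proof of \eqref{W1}.

\Step{5}

By \eqref{R7} and Young's inequality, the terms $\B^{1/2} \| \vv \|_{1,2}$ are absorbed by the viscous dissipation in \eqref{R9}. In view of \eqref{W2}, there is a constant $C_0$ such that, for every $J \geq 1$ and a.a. $\tau$,
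\begin{equation} \label{W5}
\E(\tau) \leq C_0 \left( \E(0) + \eta + \int_0^\tau \Big( J + \frac{\E}{\eta} \Big) \E \dt \right), \qquad \eta = 2^{-J}.
\end{equation}

As in \cite{FH}, we let the regularization scale follow the size of the error. Take $\delta \in (\E(0), 2]$, and put
\[
M(\tau) = \delta + \mathop{\rm ess\,sup}_{(0,\tau)} \E, \qquad Y(\tau) = \delta + \int_0^\tau M \dt.
\]
By \eqref{R8}, $M + Y \lesssim 1$. Fix $c > 0$ with $c C_0 \leq 1/2$ and $c M \leq 1/2$. Given $\tau$, choose $J$ so that $c M(\tau)/2 < \eta \leq c M(\tau)$. Then $\E / \eta \leq 2/c$ a.e. in $(0,\tau)$, and $J \lesssim \log (e + 1/M(\tau))$. Taking the essential supremum of \eqref{W5} over $(0,\tau)$ and absorbing $C_0 \eta$, we obtain
\[
M(\tau) \lesssim Y(\tau) \log \left( e + \frac{1}{M(\tau)} \right).
\]
Distinguishing the cases $M \leq Y$ and $M > Y$, we deduce
\[
Y' = M \lesssim Y \log \left( e + \frac1Y \right), \qquad Y(0) = \delta.
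\]
Integration gives $Y \lesssim \delta^{\exp(-CT)}$, and then $M \lesssim Y^{1/2} \lesssim \delta^\beta$ with $\beta = \frac12 \exp(-CT)$. Letting $\delta \searrow \E(0)$, we obtain Theorem \ref{TR1}, and with it Theorem \ref{TD1}. \qed

\section{Existence} \label{X}

We prove Theorem \ref{TD2} by a Galerkin method. In this section, constants may depend on the data.

\Step{1}

Let $X_n$ be an increasing sequence of finite--dimensional spaces of smooth vector fields vanishing on $\partial \Omega$, whose union is dense among all such fields in the $C^1$ norm. To a velocity $\vu^n \in C([0,T]; X_n)$ with flow $\vc{y}$ we associate
\[
\chi^n = \chi_0 \circ \vc{y}^{-1}, \quad \vr^n = \frac{\vr_0}{\det \Grad \vc{y}} \circ \vc{y}^{-1}, \quad \Gamma^n = \vc{y}(\partial \Omega_0),
\]
and the surface measure $V^n$ of $\Gamma^n$, with $\vs$ the inner normal. Then (\ref{D1}--\ref{D3}) hold. We require \eqref{D4} for all $\bfphi \in X_n$, with $\RR = 0$ and $\Ov{q} = q^n := q_{\chi^n}(\vr^n)$. The initial value $\vu^n(0)$ is the projection of $\vu_0$ onto $X_n$ in $L^2(\vr_0 \dx)$.

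In Lagrangian coordinates, this is an ordinary differential equation for $(\vc{y}, \vu^n) \in C^1(\Ov{\Omega}; R^N) \times X_n$. Its mass matrix is positive definite and its right--hand side is locally Lipschitz, so it has a local solution. We test with $\vu^n$ and use
\[
\frac{{\rm d}}{{\rm d}t} \intO{ H_{\chi^n}(\vr^n) } = - \intO{ \pi_{\chi^n}(\vr^n) \Div \vu^n }, \qquad \frac{{\rm d}}{{\rm d}t} |V^n| = \int (\mathbb{I} - \vs \otimes \vs) : \Grad \vu^n \dV^n.
\]
This gives \eqref{D5} with equality and $\DD = 0$. As $q^n$ is bounded, the energy is bounded on $[0,T]$ and $\vu^n$ is bounded in $L^2(0,T; W^{1,2}_0)$, uniformly in $n$. For fixed $n$, it follows that $\Grad \vc{y}$, its inverse, $\vr^n$, $1/\vr^n$, and finally $\vu^n$ stay bounded. Hence the solution exists on $[0,T]$.

\Step{2}

Put $\vr^n_\pm = \chi^n_\pm \vr^n$. The functions $\chi^n$ are bounded in $L^\infty(0,T; BV(\Omega))$, and \eqref{D2}, \eqref{D3} provide equicontinuity in time. Along a subsequence, therefore,
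\[
\chi^n \to \chi \ \mbox{in}\ C([0,T]; L^1(\Omega)), \qquad \vr^n_\pm \to \vr_\pm \ \mbox{in}\ C_{\rm weak}([0,T]; L^{\gamma_\pm}(\Omega)),
\]
$\vu^n \to \vu$ weakly in $L^2(0,T; W^{1,2}_0)$, and $V^n \to V$, $q^n \to \Ov{q}$ weakly--$*$. Clearly $\vr_\pm = \chi_\pm \vr$ with $\vr = \vr_+ + \vr_-$.

To identify the weak limit $\vc{m}_\pm$ of $\vr^n_\pm \vu^n$, let $T_k$ be the projection of $R^N$ onto the ball of radius $k$, and let $\vu_k$ be a weak limit of $T_k(\vu^n)$. The spatial mollifications of $\vr^n_\pm$ converge uniformly, while those of $T_k(\vu^n)$ approximate $T_k(\vu^n)$ in $L^1(0,T; L^{\gamma'_\pm})$ uniformly in $n$. Thus $\vr^n_\pm T_k(\vu^n) \to \vr_\pm \vu_k$ weakly. Since $|\vu^n - T_k(\vu^n)| \leq |\vu^n|^2 / k$, both $\vc{m}_\pm - \vr_\pm \vu_k$ and $\vu - \vu_k$ are $O(1/k)$ in $L^1((0,T) \times \Omega)$. Hence $\vc{m}_\pm = \vr_\pm \vu$.

By convexity, the following weak--$*$ limits in $L^\infty_{{\rm weak}-*}(0,T; \mathcal{M}(\Ov{\Omega}))$ are non--negative, the first one in the sense of matrices:
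\[
\mathfrak{K} = \lim_{n \to \infty} \vr^n \vu^n \otimes \vu^n - \vr \vu \otimes \vu, \qquad \mathfrak{H}_\pm = \lim_{n \to \infty} H_\pm(\vr^n_\pm) - H_\pm(\vr_\pm).
\]
We set
\[
\RR = \mathfrak{K} + \sum_\pm (\gamma_\pm - 1) \mathfrak{H}_\pm \mathbb{I}, \qquad \DD = \Big( \frac12 {\rm tr}\, \mathfrak{K} + \mathfrak{H}_+ + \mathfrak{H}_- \Big) (\Ov{\Omega}).
\]
Then (\ref{D1}--\ref{D4}) hold in the limit, and $|\RR|(\Ov{\Omega}) \lesssim \DD$.

\Step{3}

We have $q^n = q_+(\vr^n_+) + q_-(\vr^n_-)$. By \eqref{R6} and the weak convergence of $\vr^n_\pm$,
\begin{equation} \label{X1}
\limsup_{n \to \infty} \int_{\tau_1}^{\tau_2} \| q^n - q_\chi(\vr) \|_2^2 \dt \lesssim \limsup_{n \to \infty} \sum_\pm \int_{\tau_1}^{\tau_2} \intO{ H_\pm(\vr^n_\pm \,|\, \vr_\pm) } \dt \leq \int_{\tau_1}^{\tau_2} \DD \dt
\end{equation}
for all $\tau_1 < \tau_2$. Weak lower semicontinuity of the norm now gives \eqref{D6}. For $\vv^n = \vu^n - \vu$, inequality \eqref{R7} yields
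\[
\intO{ \Big[ \big( q^n - q_\chi(\vr) \big) \Div \vv^n - \mathbb{S}_{\chi^n}(\Grad \vv^n) : \Grad \vv^n \Big] } \lesssim \| q^n - q_\chi(\vr) \|_2^2.
\]
The remaining terms in the expansion of $q^n \Div \vu^n - \mathbb{S}_{\chi^n}(\Grad \vu^n) : \Grad \vu^n$ are products of a weakly and a strongly convergent factor. By \eqref{X1},
\[
\begin{split}
&\limsup_{n \to \infty} \int_0^\tau \intO{ \Big[ q^n \Div \vu^n - \mathbb{S}_{\chi^n}(\Grad \vu^n) : \Grad \vu^n \Big] } \dt \\
&\qquad \leq \int_0^\tau \intO{ \Big[ \Ov{q} \, \Div \vu - \mathbb{S}_\chi(\Grad \vu) : \Grad \vu \Big] } \dt + \Lambda \int_0^\tau \DD \dt
\end{split}
\]
for a suitable $\Lambda$. The approximate energies converge to $E + \DD$ weakly--$*$ in $L^\infty(0,T)$, and their initial values converge to $E(0)$. Averaging the approximate energy balance over short intervals of $\tau$ and passing to the limit, we obtain \eqref{D5}. Theorem \ref{TD2} is proved. \qed

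\section{Concluding remarks}

The proof uses only finitely many derivatives of the classical solution, and we have not tried to minimize their number. The exponents $\gamma_\pm > 1$ are arbitrary, so diatomic gases are included. We do not know whether the defects in Theorem \ref{TD2} vanish after the classical solution has broken down. Our argument needs surface tension, through the functional $\X$, and viscosity in both fluids, through Step 5 of Section \ref{W}. It does not cover a classical interface that meets $\partial \Omega$.

\end{document}
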